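\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\va}[1]{\langle{#1}\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Comment on the QCD sum rules for the $0^{--}$ glueball}
\vspace{5mm}

Three studies based on QCD sum rules (SRs)~\cite{SVZ} have assigned masses to the exotic three-gluon $0^{--}$ glueball: 3.81 and 4.33~GeV in~\cite{QT}, 6.3~GeV in~\cite{P1}, and 6.8~GeV in~\cite{P2}. The Comment~\cite{Comment} rejected the first study because its published leading-order (LO) spectral density is negative, and attributed the sign to a nonlocal projector in the currents. The Reply~\cite{Reply} proposed to reverse the sign by a phase. Each of the two later studies uses one local current with a positive LO density. Here we decide the question of the sign for all local three-gluon currents, as well as for those of~\cite{QT}, with the following results.
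\begin{enumerate}
\item[(i)] The LO density of the currents of~\cite{QT} is negative, but its published coefficient is incorrect. Moreover, any current with such a pole can be given a density of either sign by adding an operator that vanishes on the equations of motion.
\item[(ii)] The operator product expansion (OPE) of every local three-gluon $0^{\pm-}$ current, mixed correlators included, has the closed form (\ref{main}) through dimension six.
\item[(iii)] At this accuracy, Eq.~(\ref{crit}) is necessary and sufficient for the positivity of all SRs with currents of a given dimension $D$. With the condensate used in~\cite{P2}, the continuum threshold of~\cite{P1} violates it at $D=12$, and that of~\cite{P2} at $D=14$. For no values of the inputs can a single pole saturate all the SRs with $D=12$.
\end{enumerate}

We work in SU(3) gluodynamics and start from the master SR
\begin{equation}\label{SR}
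\int_0^{s_0}\!ds\,\rho(s)\,e^{-s\tau}=\sum_{M_k^2<s_0}|\va{0|j|k}|^2e^{-\tau M_k^2},
\qquad
\rho=\frac1\pi\,{\rm Im}\; i\!\int\! d^4x\,e^{iqx}\va{Tj(x)j^\dagger(0)},
\end{equation}
where $s=q^2$, $s_0$ is the threshold and $\tau$ is the Borel parameter. Both sides are Hermitian forms in $j$, so a phase has no effect~\cite{Comment}. The right side is nonnegative, and it has rank one if only one state contributes. Positivity has been used to test SRs one current at a time in~\cite{BOS}, and recently for other glueball channels in~\cite{KY}. We apply it to the whole form. For gluon momenta $p_i$ we write
\begin{equation}
m_i=p_i^2,\qquad X=2p_2\cdot p_3,\qquad Y=2p_1\cdot p_3,\qquad Z=2p_1\cdot p_2 .
\end{equation}

A local $C$-odd spin-0 operator with three field strengths carries the color factor $d^{abc}$. Its three-gluon amplitudes determine it up to operators that vanish on the equations of motion or contain more field strengths. These amplitudes are polynomials in spinor brackets, and the helicities fix them up to polynomials in $X,Y,Z$. Apart from constant phases,
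\begin{equation}\label{amp}
M_{+++}=\frac{g^3d^{abc}}{\sqrt2}\,\cA\,[12][23][31],\qquad
M_{++-}=\frac{g^3d^{abc}}{\sqrt2}\,\cB\,[12]^3\va{13}\va{23}.
\end{equation}
Bose symmetry makes $\cA$ totally antisymmetric and $\cB$ antisymmetric under $X\leftrightarrow Y$. The parity $P$ fixes the opposite helicities. At dimension $D$ the two polynomials are homogeneous of degrees $(D-6)/2$ and $(D-8)/2$, and every such pair occurs. This is the operator basis of~\cite{JRY}, taken for both parities. It includes the spin-0 parts of tensor currents, by contraction with $q$, and the currents of lower dimension, by multiplication with $s=X+Y+Z$. Using $d^{abc}d^{abc}=40/3$, the phase space $dXdY/(128\pi^3s)$ and the factor $1/(2\pi\,3!)$, we get
\begin{equation}\label{LO}
\rho^{\rm LO}=c_0\,s^{D-2}N,\qquad c_0=\frac{5\alpha_s^3}{9\pi},\qquad
N=\int_{X+Y+Z=1}\!\!dXdY\,\big(XYZ\,|\cA|^2+3XYZ^3|\cB|^2\big).
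\end{equation}
The LO density of a local current is therefore positive unless both amplitudes vanish.

The currents of~\cite{QT} are not of this type. The first of them is
\begin{equation}
j^A=g^3d^{abc}\big[(g_{\alpha\beta}-\partial_\alpha\partial_\beta/\partial^2)\tilde G^a_{\mu\nu}\big]\big[\partial_\alpha\partial_\beta G^b_{\nu\rho}\big]G^c_{\rho\mu},
\end{equation}
and the other three differ in which field strengths are dualized. The trace of three antisymmetric tensors is the sum of a purely self-dual and a purely anti-self-dual term, a property of this contraction noted in~\cite{P2}. Hence $j^A=j^B=j^C=-j^D$, and the unequal condensate coefficients that produced two masses in~\cite{QT} cannot all be right. After antisymmetrization over the gluons, the role of $\cA$ is played by
\begin{equation}\label{K}
K=\frac{Z^2-Y^2}{4m_1}+\frac{X^2-Z^2}{4m_2}+\frac{Y^2-X^2}{4m_3}.
\end{equation}

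Because of the poles we need the propagators off shell. Between field strengths of equal duality the propagator is a constant. Such terms have no cut, since each term of $K^2$ has poles on at most two lines. Between opposite dualities the Euclidean propagator is proportional to the SO(3) matrix $R_i$ of the unit quaternion $n_i=p_i/|p_i|$. The vertices contract $R_1R_2R_3$ with two $\epsilon$ tensors. In the frame where $R_3=1$ this gives ${\rm tr}R_1\,{\rm tr}R_2-{\rm tr}(R_1R_2)$, and ${\rm tr}R=4({\rm Re}\,n)^2-1$ turns it into
\[
16c_{12}c_{13}c_{23}-4(c_{12}^2+c_{13}^2+c_{23}^2)+2,\qquad c_{ij}=n_i\cdot n_j .
\]
The loop integrand is thus proportional to
\begin{equation}\label{integrand}
\frac{K^2}{m_1m_2m_3}\,\big(2XYZ-m_1X^2-m_2Y^2-m_3Z^2+2m_1m_2m_3\big),
\end{equation}
and Eq.~(\ref{LO}) fixes its normalization. A term in which one propagator cancels completely has no cut. A pole $1/m^{k+1}$ is the coefficient of $\mu^k$ in $1/(m-\mu)$, an operation that we denote by $[\mu^k]$. Put $V=(Z^2-Y^2)^2$ and $W=(Z^2-Y^2)(X^2-Z^2)$. The three squares and six cross terms of $K^2$ then give
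\begin{equation}\label{cut}
s\rho=\frac{c_0}{32}\Big\{3[\mu_1^2]I(2XYZV)-3[\mu_1]I(X^2V)+6[\mu_1\mu_2]I(2XYZW)-12[\mu_1]I(Y^2W)\Big\}.
\end{equation}
Here $I(F)=\int dXdY\,F$ runs over the massive Dalitz region, $X+Y+Z=s-\mu_1-\mu_2$ with $X,Y,Z\ge0$ and $XYZ\ge\mu_1X^2+\mu_2Y^2$.

Each coefficient in Eq.~(\ref{cut}) is a multiple of $s^7$, so we may integrate over $s$ with the weight $e^{-s}$ and divide by $7!$. The full octant gives $e^{-\mu_1-\mu_2}\va{F}$, where $\va{X^iY^jZ^k}=i!\,j!\,k!$. From this we subtract the strips $Z<\mu_1X/Y+\mu_2Y/X$, $Y<\mu_1X/Z$ and $X<\mu_2Y/Z$. Their overlaps contribute only at third order in the $\mu_i$, up to logarithms. At the orders needed, each strip gives a multiple of $\va{X^3Y^3}=36$. Since $\va{XYZV}=168$, $\va{X^2V}=80$, $\va{XYZW}=-84$ and $\va{Y^2W}=-40$, the four coefficients, in units of $s^7/7!$, are
\[
168-72=96,\qquad -80-72=-152,\qquad -168+72=-96,\qquad 40+36=76 .
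\]
The braces in Eq.~(\ref{cut}) add up to $-744\,s^7/7!$, and therefore
\begin{equation}\label{QTexact}
\rho^{\rm LO}_{A}(s)=-\frac{31}{7}\,\frac{\alpha_s^3\,s^6}{2^63^3\pi}.
\end{equation}
This confirms by direct calculation the sign criticized in~\cite{Comment}. The factor $487/143$, published in~\cite{QT} and carried over to~\cite{Comment}, must be replaced by $31/7$.

A positive answer would not have saved these currents. Consider any antisymmetric kernel that is a finite sum $K=\sum_\nu m_1^{\nu_1}m_2^{\nu_2}m_3^{\nu_3}K_\nu(X,Y,Z)$ with polynomial $K_\nu$. Suppose that it contains a pure pole term, one with $\nu\neq0$ and all $\nu_i\le0$. Choose such a $\nu$ with the smallest $\nu_1+\nu_2+\nu_3$, and let $L$ be the signed sum of the six permutations of $m_1^{-\nu_1}m_2^{-\nu_2}m_3^{-\nu_3}K_\nu$. The kernel $L$ is local and each of its terms contains some $m_i$. It thus vanishes on the free equations of motion, and its own LO correlator has no cut. In the mixed correlator, a term $\nu'$ of $K$ has a cut only if $\nu'_i\le\nu_i$ for all $i$, which forces $\nu'=\nu$. For real $\lambda$ it follows that
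\begin{equation}\label{eom}
\rho^{\rm LO}_{K+\lambda L}=\rho^{\rm LO}_K+\frac{12\lambda c_0}{s}\int_{X+Y+Z=s}\!\!dXdY\,XYZ\,|K_\nu|^2 .
\end{equation}
The left side of Eq.~(\ref{SR}) then takes every real value as $\lambda$ varies, so it cannot be a sum over physical states. This proves (i).

We turn to the power corrections for local currents. As in~\cite{P1,P2}, we count the vacuum field $gG$ as of order one and keep the one-loop terms, of order $\alpha_s^2$. Two-loop terms such as $\alpha_s^3\va{g^2G^2}$ are radiative corrections and are omitted. Let $\cG=\va{g^3f^{abc}G^a_{\mu\nu}G^b_{\nu\rho}G^c_{\rho\mu}}$, with the convention in which instantons make it positive. Define three numbers by the behavior of the polynomials at the corners of the triangle $X+Y+Z=1$:
\begin{equation}
\cA\simeq a\,(X-Y),\quad \cB\simeq b\,(X-Y)\quad\text{for } Z\to1,\qquad \beta=\cB\big|_{X=1}.
\end{equation}
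With a suitable choice of the constant phase in $M_{+++}$, the density through dimension six is
\begin{equation}\label{main}
\rho(s)=c_0\,s^{D-2}\,(N+\varepsilon Q),\qquad Q=3|\beta|^2+2\,{\rm Re}\,(ab^*),\qquad \varepsilon=-P\,\frac{\pi\cG}{4\alpha_s s^3}.
\end{equation}
Mixed correlators follow from this formula by polarization.

To derive it, note that the operator can be written with a covariant derivative $\nabla$ on every field strength. Indeed, $\cA$ is divisible by
\[
\Delta=(X-Y)(Z-X)(Z-Y),
\]
each monomial of which contains all three momenta. Likewise $\cB$ is divisible by $X-Y=2p_3\cdot(p_2-p_1)$, while $[12]^2\va{13}\va{23}=\pm[1|p_2|3\rangle[2|p_1|3\rangle$. In a one-loop diagram with a cut, each current supplies at most two quantum fields. If every field strength carries at least $k$ derivatives, each current also supplies vacuum fields of dimension at least $k+2$. For $k=1$ there is therefore no term of dimension four. The term of dimension six consists of two free hard gluons and one vacuum field $\nabla G$ at each vertex, as found in~\cite{P2} for the current used there. The choice of operator does not matter at this order. Operators that vanish on the equations of motion add only contact terms, and those with four or more field strengths supply vacuum fields of dimension at least four, which leads to condensates of dimension above six.

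The field $\nabla G$ obeys the same linear constraints as the gradient of a plane wave, and plane waves span all its components. The two-gluon amplitude in this background is therefore the part of Eq.~(\ref{amp}) that is of second order in the momentum of one gluon. In the rest frame of $q$, the field $\nabla G$ contains spins 1 and 2, and the hard pair must carry the same spin. The pair is symmetric in color, so spin 1 is forbidden by the Landau--Yang theorem~\cite{LY}. Only the symmetric traceless gradients $S_M$ and $S_E$ of the magnetic and electric fields remain, with negative and positive parity respectively. For any average that respects rotations and parity, the contribution to $N$ has the form
\begin{equation}\label{w}
w_M\va{S_M^2}+w_E\va{S_E^2},
\end{equation}
with weights that do not depend on the nature of the soft field.

We can thus read off the weights from the emission of a real gluon of small energy $\omega$, taking $s=1$. Its eight colors and two polarizations give
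\[
\va{S_M^2}=\va{S_E^2}=16\int\frac{\omega\,d\omega}{4\pi^2}\,\frac{\omega^4}{2}=\frac{2}{\pi^2}\int\omega^5d\omega .
\]
Near a corner the two small invariants are $2\omega u$ and $2\omega(1-u)$, and the measure is $4\omega\,d\omega\,du$. After integration over $u$, the factor $XY(X-Y)^2$ at $Z\to1$ gives $\frac{32}{15}\omega^5d\omega$, and the factor $YZ^3$ at $X\to1$ gives $\frac{16}{5}\omega^5d\omega$. Summing the three corners of Eq.~(\ref{LO}) yields $\frac{32}{5}(|a|^2+|b|^2+3|\beta|^2)\,\omega^5d\omega$, so that
\[
w_M+w_E=\frac{16\pi^2}{5}\big(|a|^2+|b|^2+3|\beta|^2\big).
\]
The $\beta$ term describes a hard pair with opposite helicities. At spin 2 such a pair has positive parity, so this term is purely magnetic for $P=-1$ and purely electric for $P=+1$. The terms $a$ and $b$ describe the same pair of equal helicities, coupled to the soft fields $S_M+iS_E$ and $S_M-iS_E$. They split between the two weights as $|a\pm b|^2/2$, once a constant phase is absorbed in $\cA$. We fix the remaining sign of that phase so that
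\begin{equation}\label{diff}
w_M-w_E=-P\,\frac{16\pi^2}{5}\,Q .
\end{equation}

In the vacuum, the Bianchi identity and the equations of motion give the Euclidean relation $\va{g^2(\nabla_\lambda G^a_{\mu\nu})^2}=2\cG$~\cite{NR}. One quarter of this is the squared four-gradient of the magnetic field, and one quarter that of the electric field. The gradient of the self-dual field is an irreducible SO(4) tensor with eight components, of which five have spin 2. The same holds for the anti-self-dual field, and the two are uncorrelated. Each quadrupole therefore has the Euclidean average $\frac58\cdot\frac14\cdot2\cG/g^2$. Continuation to Minkowski space reverses the sign of the electric one:
\begin{equation}\label{vac}
\va{S_M^2}=-\va{S_E^2}=\frac{5\cG}{64\pi\alpha_s}.
\end{equation}
Inserting Eqs.~(\ref{diff}) and (\ref{vac}) into Eq.~(\ref{w}) gives Eq.~(\ref{main}) and proves (ii).

The published diagrammatic results provide independent checks. The current of~\cite{P1} has $\cA=\pm\Delta/8$ and $\cB=0$. Equation~(\ref{main}) gives $\rho=5\alpha_s^3s^{10}/(4\pi\,11!)$, with no $\cG$ term. The divergences of the vector currents of~\cite{P2} have $\cA=0$ and $\cB=\pm(X-Y)/8$, for which
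\[
\rho=\frac{5\alpha_s^3}{8\pi\,9!}\,s^8-P\,\frac{5\alpha_s^2\cG}{768}\,s^5 .
\]
All these coefficients agree with Eq.~(6) of~\cite{P1} and Eq.~(8) of~\cite{P2}. Those diagonal correlators do not probe the term ${\rm Re}\,(ab^*)$, and it is this term that makes $Q$ indefinite.

We now determine exactly when $N+\varepsilon Q$ is positive. Let $n=(D-8)/2\ge2$. For the weight $u^p(1-u)^5$ on $[0,1]$ and polynomials of degree at most $l$, evaluation at $u=1$ is represented by the Christoffel--Darboux kernel~\cite{Szego}
\begin{equation}
h_{l,p}(u)=\frac{(-1)^l(l+p+6)!}{5!\,l!\,p!}\,{}_2F_1(-l,l+p+7;p+1;u),\qquad
h_{l,p}(1)=\frac{(l+6)!\,(l+p+6)!}{5!\,6!\,l!\,(l+p)!}.
\end{equation}
On the triangle, the weighted average of a polynomial at fixed $Z$ is a polynomial in $Z$ of no higher degree, and it has the same value at the corner $Z=1$. The same is true at fixed $X$. The marginal weights follow from $\int XY(X-Y)^2dX=(1-Z)^5/30$ at fixed $Z$ and $\int YZ^3dY=(1-X)^5/20$ at fixed $X$. After antisymmetrization, the functionals $a$, $b$ and $\beta$ are represented in the scalar product $N$ by
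\begin{equation}
\phi_a=10\big[(X-Y)h_{n,1}(Z)+\text{cyclic}\big],\quad
\phi_b=10(X-Y)h_{n-1,3}(Z),\quad
\phi_\beta=\tfrac{10}{3}\big[h_{n,1}(X)-h_{n,1}(Y)\big].
\end{equation}
The first is a polynomial of type $\cA$ and is orthogonal to the other two, which are of type $\cB$. Their Gram matrix is obtained by applying the functionals to them. For example, $\kappa_a=a(\phi_a)=10[h_{n,1}(1)-h_{n,1}(0)-h'_{n,1}(0)]$. With $r=(n+7)!/(12\,n!)$ and $v=(n+6)!/[720\,(n+1)!]$, the entries are
\begin{equation}\label{gram}
\begin{aligned}
\kappa_a&=r\Big[v+(-1)^n\,\frac{n^2+8n-2}{2}\Big], &\qquad \kappa_b&=\frac{r\,v\,n(n+8)}{(n+2)(n+6)},\\
\kappa_\beta&=\frac r3\big[v-(-1)^n\big], & \kappa_{b\beta}&=(-1)^{n-1}\,\frac{r\,n(n+8)}{6}.
\end{aligned}
\end{equation}
The form $Q$ vanishes on the orthogonal complement of the three $\phi$'s. Hence $N+\varepsilon Q$ degenerates exactly when $\det(1+\varepsilon\kappa Q)=0$, that is,
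\begin{equation}\label{cubic}
1+3\kappa_\beta\,\varepsilon-\kappa_a\kappa_b\,\varepsilon^2-3\kappa_a(\kappa_b\kappa_\beta-\kappa_{b\beta}^2)\,\varepsilon^3=0 .
\end{equation}
Since $Q$ has two positive directions and one negative direction, this cubic has a single positive root $\varepsilon_D$.

For $P=-1$ and $\cG>0$, define
\begin{equation}
s_*^3=\frac{\pi\cG}{4\alpha_s\,\varepsilon_D}.
\end{equation}
All densities of dimension $D$ are positive for $s>s_*$, and the extremal current has $\rho\propto s^{D-2}(1-s_*^3/s^3)$. Integration in Eq.~(\ref{SR}), with $\alpha_s$ fixed at the Borel scale, simply replaces $\varepsilon$ by its average. The left side of the master SR is therefore nonnegative for all currents of dimension $D$ if and only if
\begin{equation}\label{crit}
s_*^3\int_0^{s_0}\!ds\,s^{D-5}e^{-s\tau}\le\int_0^{s_0}\!ds\,s^{D-2}e^{-s\tau}.
\end{equation}
For $P=+1$ the same holds with $\varepsilon_D$ replaced by the modulus of the negative root closest to zero. Since $e^{-s\tau}$ decreases with $s$, the condition fails for every $\tau\ge0$ when
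\begin{equation}\label{fail}
s_0<\Big(\frac{D-1}{D-4}\Big)^{1/3}s_* .
\end{equation}
At large $D$ the entries $\kappa_a$, $\kappa_b$ and $3\kappa_\beta$ all behave as $n^{12}/8640$, while $\kappa_{b\beta}=O(n^9)$. Thus
\begin{equation}\label{asym}
s_*\simeq\Big(\frac D2\Big)^{4}\Big(\frac{\pi\cG}{34560\,\alpha_s}\Big)^{1/3},
\end{equation}
and no finite threshold is consistent with all local currents, however small $\cG>0$ may be.

The case $D=12$ contains both published currents and can be checked directly. Its general current is $\cA=a\Delta$, $\cB=(X-Y)[bZ+\beta(X+Y)]$. With $\eta=277200\,\varepsilon$, elementary integration in Eq.~(\ref{LO}) gives
\begin{equation}\label{D12}
277200\,(N+\varepsilon Q)=|a|^2+10|b|^2+24\,{\rm Re}\,(b\beta^*)+21|\beta|^2+\eta\,\big[3|\beta|^2+2\,{\rm Re}\,(ab^*)\big].
\end{equation}
The determinant is $66+30\eta-21\eta^2-3\eta^3$, in agreement with Eq.~(\ref{cubic}), and its positive root is $\eta=2.185$. A nearly extremal current is $(a,b,\beta)=(-15,7,-3)$, for which Eq.~(\ref{D12}) equals $400-183\eta$. At $D=14$ the cubic is $5+20\eta-14\eta^2-41\eta^3$, with positive root $\eta=0.666$.

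We take the central value $\cG=0.574~{\rm GeV}^6$ of~\cite{P2} and $\alpha_s=0.35$. The coupling does not exceed this value in either published Borel window, and a smaller coupling only raises $s_*$. In GeV$^2$, the comparison with the published thresholds is
\begin{center}
\begin{tabular}{cccc}
\hline
\quad$D$\quad & \quad$s_*$\quad & \quad right side of Eq.~(\ref{fail})\quad & \quad published $s_0$\quad\\
\hline
12 & 54.7 & 60.8 & $52.4$~\cite{P1}\\
14 & 81.2 & 88.7 & $78\pm10$~\cite{P2}\\
\hline
\end{tabular}
\end{center}
In both rows there is a local $0^{--}$ current for which the left side of Eq.~(\ref{SR}) is negative at the published threshold and at every $\tau$. This is the same inconsistency that was found in~\cite{Comment} for the nonlocal currents. Part of it does not involve the continuum model at all. For $s_0=\infty$ and $D=12$, Eq.~(\ref{crit}) requires $1/\tau\ge s_*/720^{1/3}=6.1~{\rm GeV}^2$, which excludes two thirds of the window 3.7--7.3~GeV$^2$ of~\cite{P1}. These numbers scale as $(\cG/\alpha_s)^{1/3}$, and a smaller condensate moves the failure to larger $D$.

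The single-pole model fails independently of any numerical input. In the matrix of Eq.~(\ref{D12}), the minor with rows $(a,\beta)$ and columns $(a,b)$ equals 12 for every $\eta$. The left side of Eq.~(\ref{SR}) therefore has rank at least two, for either parity and for all $\cG$, $\alpha_s$, $s_0$ and $\tau$. One state gives rank one. This completes the proof of (iii).

Neither failure is removed by the dimension-eight condensates that were kept in~\cite{P1,P2}. Every monomial of $e=XY+YZ+ZX$ contains all three momenta, so each factor of $e$ adds a derivative to every field strength. By the counting given above, the two currents with $\cA=e^2\Delta$ and with $\cB=e^2s\,(X-Y)$ have no one-loop power corrections through dimension eight. They have positive densities and a vanishing mixed correlator, so they again require two states. For the sign, consider $\cA_l=\Delta\,(s^6-e^3)^l/8$, and represent the term without $e$ by a power of $\partial^2$ acting on the current of~\cite{P1}. The other terms supply vacuum fields of dimension at least six, and so they do not enter the condensate terms through dimension eight. The power correction is therefore $s^{12l}$ times the one published in~\cite{P1}, whose density is negative for the factorized condensate used there. On the other hand, $N\to0$ as $l\to\infty$, because $0<e\le1/3$ inside the triangle. For any $s_0$, a sufficiently large $l$ thus makes the density negative throughout $0<s<s_0$.

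We conclude that a pole in the kernel rules out the currents of~\cite{QT} whatever the sign of their density, and that locality guarantees positivity only for the perturbative term. These are statements about the truncated OPE. They do not exclude a $0^{--}$ glueball near 6--7~GeV, they do not affect the positivity of the two diagonal SRs of~\cite{P1,P2} in their own windows, and they give no new mass. They show that the single pole and the threshold fitted with one current cannot describe the channel as a whole at this accuracy. An analysis that is meant to hold for all three-gluon currents up to dimension $D\ge12$ must allow for more than one state and, through dimension six, must choose $s_0$ and $\tau$ in the region (\ref{crit}).

\end{document}
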